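# Nonlocal mean field games with rough initial data: existence without smallness and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrose, Lopes Filho, Mazzucato and Nussenzveig Lopes solved a class of nonseparable, nonlocal mean field games with pseudomeasure initial data, assuming that the payoff or the Hamiltonian is small. We remove the smallness assumption for large classes of data and find the sharp limits to doing so. Suppose the Hamiltonian grows at most linearly in the nonlocal quantities and is convex in the momentum, or is a multiple of $|p|^2$ whose coefficient may change sign. Suppose also that the payoff has bounded Hessian. Then a solution exists on every time interval for every initial datum in $H^{-3/2}$, and this exponent is optimal. In this class, smallness can be dropped for all pseudomeasures if and only if the dimension is at most two. Without convexity we obtain a sharp threshold on the $L^1$ scale. We also extend the small-data theorem from pseudomeasures to all distributions.

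## 1. Introduction

### 1.1 The problem

On $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ we consider

$$
\begin{aligned}
-\partial_tu-\Delta u&=H(t,\nabla u,A(t)), & u(T)&=G(m(T)),\\
\partial_tm-\Delta m+\operatorname{div}\big(m\,B(t,\nabla u,A(t))\big)&=0, & m(0)&=m_0,\\
A(t)&=\langle m(t),F(\nabla u(t))\rangle\in\mathbb R^n .
\end{aligned}\tag{1}
$$

Here $H(t,p,A)$, $B(t,p,A)$ and $F(p)$ are smooth, and $m_0$ is a real distribution. The mean field game system is the case $B=H_p$. A *solution* is a triple

$$u\in C([0,T];C^1)\cap C([0,T);C^\infty),\quad m\in C([0,T];\mathcal D')\cap C((0,T];L^1),\quad A\in C([0,T])$$

satisfying (1) in the sense of distributions. We write $v=\nabla u$, and $\|\cdot\|_q$ for the $L^q$ norm. The space $PM$ of pseudomeasures consists of the distributions with bounded Fourier coefficients.

### 1.2 Previous results

The paper [1] treats the *product system*

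$$H=A_1g_1(p),\qquad B=A_2g_2(p),\qquad F=(f_1,f_2).\tag{2}$$

Its assumptions force the functions $f_i,g_i$ to be polynomials (Remark 9). Define

$$\|\mu\|_{PM^\beta}=\sup_k e^{\beta|k|}|\hat\mu(k)|,\qquad \|f\|_{1,\beta}=\sum_k(1+|k|)e^{\beta|k|}|\hat f(k)|.$$

The hypothesis on the payoff in [1] is

$$\|G(\mu)\|_{1,\alpha T}\le c_G\|\mu\|\Psi_1(\|\mu\|),\qquad \|G(\mu)-G(\mu')\|_{1,\alpha T}\le\tilde c_G\|\mu-\mu'\|\Psi_2(\|\mu\|+\|\mu'\|),\tag{$W_\alpha$}$$

where $\|\cdot\|=\|\cdot\|_{PM^{\alpha T}}$ and $\Psi_1,\Psi_2$ are continuous and nondecreasing.

Theorem 1 of [1] takes $m_0\in PM$ and $0\le\alpha<1$. It gives a mild solution $(v,m)\in(\mathcal B_{\alpha T})^d\times\mathcal{PM}^\alpha$, unique in a ball; these spaces are recalled before Theorem 3. It requires one of two conditions:

* $c_G+\tilde c_G$ is small and six inequalities on the growth exponents hold, among them $\deg f_i+\deg g_i>1$;
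* $H$ and $B$ are small.

Existence without smallness is known for related systems when $m_0$ is a probability measure. Carmona and Delarue [2] treat nondegenerate McKean–Vlasov forward–backward equations with Lipschitz coefficients and bounded terminal function. Kobeissi [3] treats mean field games of controls with a Hölder initial density, a convex Hamiltonian satisfying structural conditions, and a payoff bounded in $C^{2+\beta}$. See also [4] for the Chan–Sircar model, [5] for a weak formulation, and [6] for monotone games. I know of no large-data result for (1) when $m_0$ is not a measure.

### 1.3 Results

We use the following conditions.

**(G)** $G:L^1\to C^1$ is continuous, and $\|\nabla G(\mu)\|_\infty$ is bounded on bounded subsets of $L^1$.

**(L)** For all $j\ge0$ and $M>0$, we have $|D_p^jH_p|+|D_p^jB|\le C_{j,M}(1+|A|)$ when $|p|\le M$.

**(S)** One of the following holds: $d=1$; $H$ is convex in $p$; $H$ is concave in $p$; or $D_p^2H=2\kappa(t,A)I$, where $\kappa$ may change sign.

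Condition $(W_0)$ implies (G). Every product system satisfies (L). Both Hamiltonians in [1, Examples 1–2] satisfy (S).

**Theorem 1 (existence without smallness).** *Let $T>0$ and assume* (G). *System* (1) *has a solution in each of the following cases. The asymptotic conditions refer to $t\downarrow0$.*

**(a)** *$m_0$ is a finite signed measure.*

**(b)** (L) *holds, $\sup_\mu\|\nabla G(\mu)\|_\infty<\infty$, and $\|e^{t\Delta}m_0\|_1=o(t^{-1/2})$.*

**(c)** (L) *and* (S) *hold, $\sup_\mu\|D^2G(\mu)\|_\infty<\infty$, and $\|e^{t\Delta}m_0\|_2=o(t^{-3/4})$.*

**(d)** *$d=1$, $m_0\in PM$, the functions $H,B,F$ are polynomials,* (L) *holds, and $\|\partial_xG(\mu)\|_\infty\le C(1+\|\mu\|_*)^q$ for some $C,q$. Here*

$$\|\mu\|_*=\sup\{\langle\mu,\psi\rangle:\ \psi\in C^\infty,\ \|\psi\|_\infty+\|\psi'\|_1\le1\}.$$

Case (a) follows the familiar Schauder strategy of [2, 3]. The main new cases are (b)–(d). Case (b) includes every $m_0=\mu+\operatorname{div}w$ with $\mu$ a finite measure and $w\in L^1$, by density of smooth fields in $L^1$.

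Case (d) covers, in one dimension, every pseudomeasure, every product system of [1], and both payoffs in [1, Examples 3–4]. The first of those payoffs is a polynomial in finitely many Fourier coefficients. For the second, $\partial_xG$ is convolution with a $W^{1,1}$ kernel.

**Theorem 2 (sharpness).**

**(i)** *For every $d\ge1$ and $T>0$ there is a system* (1) *with no solution, in which*

$$H=\kappa(t,A)|p|^2,\quad 0\le\kappa\le|A|,\quad B=H_p,\quad F(p)=c+p_1,$$

*$G$ is a trigonometric polynomial independent of $m$, and $m_0$ has mass one and satisfies*

$$\|e^{t\Delta}m_0\|_1=O(t^{-1/2}),\qquad\|e^{t\Delta}m_0\|_2=O(t^{-3/4}),\qquad\hat m_0(k)=O(|k|^{(3-d)/2}).$$

*Thus $o$ cannot be replaced by $O$ in Theorem* 1(b) *or* 1(c).

**(ii)** *The exponents $1/2$ and $3/4$ are optimal already for polynomial product systems. For each $s\in(1,2)$ there is such a system with no solution, in which $d=1$, $G$ is smooth and independent of $m$, and*

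$$\|e^{t\Delta}m_0\|_1=O(t^{-s/2}),\qquad\|e^{t\Delta}m_0\|_2=O(t^{-s/2-1/4}).$$

**(iii)** *Condition* (G) *cannot be replaced by $(W_\alpha)$ with $\alpha>0$, even for $d=1$, $H=p^2$, $B=2p$ and $m_0=\delta_0$.*

By Parseval's identity, the condition on $m_0$ in Theorem 1(c) holds if $m_0\in H^{-3/2}$ or if $\hat m_0(k)=o(|k|^{(3-d)/2})$. Together with Theorem 2(i), this gives the following.

**Corollary.** *Consider the systems* (1) *satisfying* (G), (L), (S) *and $\sup_\mu\|D^2G(\mu)\|_\infty<\infty$. All of them are solvable*

* *for every pseudomeasure $m_0$ if and only if $d\le2$;*
* *for every $m_0$ with $\hat m_0(k)\to0$ if and only if $d\le3$;*
* *for every $m_0\in H^{-s}$ if and only if $s\le3/2$.*

With smallness, no such threshold remains. For $\alpha,\sigma\ge0$ put

$$\beta(t)=\alpha T+\sigma(1-t/T),\qquad\gamma(t)=\alpha t-\sigma(1-t/T).$$

Let $X$ and $Y$ be the spaces of real formal Fourier series with time-continuous coefficients and finite norms

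$$\|v\|_X=\sum_k\sup_te^{\beta(t)|k|}|\hat v(t,k)|,\qquad\|m\|_Y=\sup_{k,t}e^{\gamma(t)|k|}|\hat m(t,k)|.$$

For $\sigma=0$ these are the norms of $\mathcal B_{\alpha T}$ and $\mathcal{PM}^\alpha$ in [1]. A *mild solution* is a pair $(v,m)$ satisfying Duhamel's formulas for $v=\nabla u$ and $m$, coefficient by coefficient.

**Theorem 3 (arbitrarily rough data under smallness).** *Let $H(p,A)$, $B(p,A)$, $F(p)$ be polynomials, let $G$ satisfy $(W_\alpha)$, and let $|\hat m_0(k)|\le Ce^{\sigma|k|}$. There is a mild solution in $X^d\times Y$, unique in a ball, if either*

**(a)** *$c_G+\tilde c_G$ is sufficiently small, or*

**(b)** *the coefficients of $H$ and $B$ are sufficiently small, their degrees being fixed.*

This contains [1, Theorem 1], removes its six exponent conditions, and admits every distribution $m_0$.

**Scope.** Theorem 1 does not assert uniqueness or a prescribed radius of analyticity. In the setting of [1], its solutions do lie in the spaces of [1] with $\alpha=0$ (Proposition 8). The Hamiltonian in Theorem 2(i) is not of product form. For product systems with bounded payoff, I do not decide whether every pseudomeasure is admissible when $d\ge3$, or when $d=2$ and (S) fails.

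**Method.** When $m_0$ is not a measure, a bound on $\nabla u$ does not bound $A$. We freeze $A$ with $|A|\le R$. The drift then has size $R$ and creates length scales no smaller than $1/R$. Testing $m_0$ against functions with this scale returns a new $A$ of size $o(R)$, so a *large* ball is invariant. Under (S), a bound on $\|D^2u\|_1$ independent of $A$ gains a further half derivative in $L^2$. In the main counterexample, $m_0$ is a layer of dipoles on a curved viscous shock.

## 2. The frozen problem

Fix $A\in C([0,T];\mathbb R^n)$ and $\mu\in L^1$, and solve

$$-\partial_tu-\Delta u=H(t,\nabla u,A(t)),\qquad u(T)=G(\mu).$$

Duhamel's formula and the bound $\|\nabla e^{t\Delta}f\|_\infty\le Ct^{-1/2}\|f\|_\infty$ give a unique local solution in $C^1$. It is smooth in $x$ for $t<T$. Each component of $v=\nabla u$ solves

$$-\partial_tv-\Delta v=H_p\cdot\nabla v,\qquad\text{so}\qquad\|v(t)\|_\infty\le\|\nabla G(\mu)\|_\infty.\tag{3}$$

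The solution therefore exists on $[0,T]$. By the singular Gronwall inequality, it depends continuously in $C([0,T];C^1)$ on $(A,G(\mu))$.

Put $b=B(t,v,A(t))$. For $r\le t<T$, let $\phi(r)=P_{r,t}\psi$ solve

$$-\partial_r\phi-\Delta\phi=b\cdot\nabla\phi,\qquad\phi(t)=\psi.$$

The operator $P_{r,t}$ preserves $C^\infty$ and is a contraction in $L^\infty$. The unique solution of $\partial_tm-\Delta m+\operatorname{div}(bm)=0$ with $m(0)=m_0$ is given by

$$\langle m(t),\psi\rangle=\langle m_0,P_{0,t}\psi\rangle.\tag{4}$$

It is smooth in $x$ for $0<t<T$, and $\|m(t)\|_1$ is nonincreasing.

For $3T/4\le t\le t'<T$ we have

$$\|m(t,\cdot+h)-m(t)\|_1\le C|h|^{1/2},\qquad\|m(t')-m(t)\|_1\le C(t'-t)^{1/4},\tag{5}$$

where $C$ depends only on $d$, $T$, $\|b\|_\infty$ and $\|m(T/2)\|_1$. The first bound follows from Duhamel's formula started at $T/2$: translation by $h$ changes the gradient of the heat kernel at time $s$ by at most $C|h|^{1/2}s^{-3/4}$ in $L^1$. The second follows from the first and Duhamel's formula started at $t$.

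Thus $m$ extends continuously in $L^1$ to $t=T$. Define the continuous function

$$\tilde A(t)=\langle m(t),F(v(t))\rangle.$$

A fixed point of $(A,\mu)\mapsto(\tilde A,m(T))$ gives a solution of (1).

### 2.1 The smallest length scale

For $\Lambda\ge1$ write $|\psi|_{\ell,\Lambda}=\max_{0\le j\le\ell}\Lambda^{-j}\|\nabla^j\psi\|_\infty$.

**Lemma 4.** *Let $\ell\ge3$ and $M,N,\Lambda\ge1$. Suppose $\|v\|_\infty\le M$ and*

$$M^j\big(|D_p^jH_p|+|D_p^jB|\big)(t,p,A(t))\le\Lambda,\qquad M^j|D^jF(p)|\le N\tag{6}$$

*for $t\in[0,T]$, $|p|\le M$ and $0\le j\le\ell+1$. Then, with $C=C(d,n,\ell,T)$:*

1. *$|v(t)|_{\ell+1,\Lambda}\le CM$ for $t\le T/2$;*
2. *$|P_{r,t}\psi|_{\ell,\Lambda}\le C|\psi|_{\ell,\Lambda}$ for $r\le t\le T/2$;*
3. *$|P_{r,t}\psi|_{\ell,\Lambda}\le C\|\psi\|_\infty$ for $r\le T/4$ and $T/2\le t<T$.*

*Statements 1 and 2 also hold with any $T'<T$ in place of $T/2$, with $C$ depending on $T'$. Moreover, if $t^*=t$ for $t\le T/2$ and $t^*=T/4$ for $T/2<t<T$, then*

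$$|P_{r,t}F(v(t))|_{\ell,\Lambda}\le CN\qquad(0\le r\le t^*).\tag{7}$$

*Proof.* Let $z$ be a bounded mild solution on $\mathbb R^d$ of $-\partial_sz-\Delta z=\operatorname{div}Q_1+Q_0$. For $\theta\in\{0,\frac12,1,\dots\}$ and $0<\tau\le1$ we have

$$\|\nabla e^{\tau\Delta}f\|_{C^{\theta+1/2}}\le C\tau^{-3/4}\|f\|_{C^\theta}.$$

Duhamel's formula therefore gives

$$
\begin{aligned}
\|z(s)\|_{C^{\theta+1/2}}\le{}& C\min\big\{\tau^{-1/4}\|z(s+\tau)\|_{C^\theta},\ \|z(s+\tau)\|_{C^{\theta+1/2}}\big\}\\
&+C\sup_{[s,s+\tau]}\big(\|Q_1\|_{C^\theta}+\|Q_0\|_{C^\theta}\big).
\end{aligned}\tag{8}
$$

Set $w(s,y)=M^{-1}v(s/\Lambda^2,y/\Lambda)$. Then $|w|\le1$ and $-\partial_sw-\Delta w=\nabla[h(s,w)]$, where

$$h(s,q)=\frac{H(t,Mq,A(t))-H(t,0,A(t))}{M\Lambda},\qquad t=s/\Lambda^2.$$

By (6), $h$ and its $q$-derivatives up to order $\ell+2$ are bounded by $1$ on $|q|\le1$. Apply (8) $2\ell+2$ times, with $\tau=\min\{1,T/(8\ell+8)\}$ and the first entry of the minimum. This bounds $w$ in $C^{\ell+1}$ for $s\le\Lambda^2T-T/4$, which proves statement 1.

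The rescaled drift $\tilde b=\Lambda^{-1}B(t,Mw,A(t))$ is then bounded in $C^{\ell+1}$ for $s\le\Lambda^2T/2$. The rescaling $z$ of $P_{\cdot,t}\psi$ satisfies $|z|\le\|\psi\|_\infty$. It solves the equation above with $Q_1=\tilde bz$ and $Q_0=-z\operatorname{div}\tilde b$. The same iteration, started at $s=\Lambda^2T/2$, proves statement 3.

For statement 2, use (8) inductively with $\tau=\min\{1,\Lambda^2t-s\}$, taking the second entry of the minimum when $\tau<1$. For general $T'$, shorten the steps used for statement 1.

Finally, the chain rule gives $|F(v(t))|_{\ell,\Lambda}\le CN$ for $t\le T/2$. So statements 2 and 3 imply (7). ∎

### 2.2 Reduction to an invariant set

**Lemma 5.** *Assume* (G). *Let $R>0$, and let $\mathcal M\subset L^1$ be nonempty, closed and convex, with $\sup_{\mathcal M}\|\nabla G\|_\infty<\infty$. Suppose that $\|A\|_\infty\le R$ and $\mu\in\mathcal M$ imply $\|\tilde A\|_\infty\le R$ and $m(T)\in\mathcal M$. Then* (1) *has a solution.*

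*Proof.* On this set of inputs, $v$ and $b$ are uniformly bounded. For each $\ell$, Lemma 4 applies with uniform $M,N,\Lambda$. Since $m_0$ has finite order, (4) and statement 3 bound $\|m(T/2)\|_1$ uniformly.

By (5) and the Kolmogorov–Riesz theorem, the outputs $m(T)$ form a relatively compact subset of $L^1$. Its closed convex hull $\mathcal M'\subset\mathcal M$ is compact. We restrict the map to $\{\|A\|_\infty\le R\}\times\mathcal M'$, which it preserves.

*Compactness.* The set $G(\mathcal M')$ is compact in $C^1$, and

$$v(t)=e^{(T-t)\Delta}\nabla G(\mu)+O(\sqrt{T-t})\quad\text{in }L^\infty.$$

Hence $v(t)\to v(T)$ in $L^\infty$, uniformly over the inputs. With (5), this gives $\tilde A(t)\to\tilde A(T)$ uniformly over the inputs. On each interval $[0,T']$ with $T'<T$, the derivative

$$\tilde A'=\langle m,(\partial_t+\Delta+b\cdot\nabla)F(v)\rangle$$

is uniformly bounded, by (3), (4) and Lemma 4. So the functions $\tilde A$ are equicontinuous on $[0,T]$, and the map has relatively compact range.

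*Continuity.* Let $(A_j,\mu_j)\to(A,\mu)$. Then $v_j\to v$ and $b_j\to b$ uniformly. By interpolation, they also converge in $C([0,T'];C^\ell)$ for all $\ell$ and $T'<T$.

The maximum principle and interpolation then give $P^j_{0,t}\psi_j\to P_{0,t}\psi$ in $C^\infty$ whenever $t<T$ and $\psi_j\to\psi$ in $C^\infty$. Thus, for $t<T$, we have $\tilde A_j(t)\to\tilde A(t)$ and $m_j(t)\to m(t)$ in $\mathcal D'$. Together with (5), this identifies every subsequential limit of the outputs as $(\tilde A,m(T))$.

Schauder's fixed point theorem now applies. ∎

### 2.3 A Hessian bound independent of $A$

**Lemma 6.** *Assume* (S) *and $-KI\le D^2G(\mu)\le KI$. Then $\|D^2u(t)\|_1\le C_dK$ for all $t<T$ and all $A$. If $H$ is convex in $p$, then also $D^2u\ge-KI$.*

*Proof.* By mollification and continuous dependence, we may assume that $u(T)$ is smooth.

If $d=1$, then $w=u_{xx}$ solves $-w_t-w_{xx}=(H_pw)_x$. Hence $\|w(t)\|_1\le\|w(T)\|_1$.

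In the other cases it suffices to prove that, at each time, one of the matrix fields $KI\pm D^2u$ is nonnegative everywhere. The trace of that field has integral $dK(2\pi)^d$, and this bounds its $L^1$ norm.

For a unit vector $e$,

$$-\partial_tu_{ee}-\Delta u_{ee}=H_p\cdot\nabla u_{ee}+D_p^2H\,\nabla u_e\cdot\nabla u_e.\tag{9}$$

The maximum principle settles the convex and concave cases.

Suppose $D_p^2H=2\kappa I$, and use the time variable $s=T-t$. Put $\lambda_\pm(s)=\max_{x,\,|e|=1}(\pm u_{ee})$. These functions are Lipschitz and nonnegative. If one of them vanishes, periodicity makes $u$ constant in $x$ at that time and for all larger $s$. So we may assume both are positive.

At a maximizing pair $(x,e)$, the vector $e$ is an eigenvector of $D^2u$, so $|\nabla u_e|^2=\lambda_\pm^2$. Thus (9) gives, almost everywhere,

$$\lambda_+'\le2\kappa\lambda_+^2,\qquad\lambda_-'\le-2\kappa\lambda_-^2.$$

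Consequently $(1/\lambda_++1/\lambda_-)'\ge0$, whatever the sign of $\kappa$. Therefore $1/\lambda_++1/\lambda_-\ge2/K$, and $\min(\lambda_+,\lambda_-)\le K$. ∎

The use of reciprocals of one-sided Hessian bounds for a sign-changing quadratic Hamiltonian comes from Gassiat and Gess [7]; see also [8].

### 2.4 The gain of half a derivative

Write the Littlewood–Paley decomposition as $\phi=\bar\phi+\sum_\lambda\phi_\lambda$, where $\bar\phi$ is the mean and $\lambda=1,2,4,\dots$. Here $\phi_\lambda=\zeta_\lambda*\phi$ is a convolution on $\mathbb R^d$ with $\zeta_\lambda=\lambda^d\zeta(\lambda\,\cdot)$. The function $\zeta$ is real and Schwartz, with Fourier support in $\{1/2\le|\xi|\le2\}$.

**Lemma 7.** *Assume the hypotheses of Lemma* 4 *with $\ell=3$, and those of Lemma* 6. *Fix $t<T$, and let $\phi(r)$ be a component of $P_{r,t}F(v(t))$. Then*

$$\|\phi_\lambda(0)\|_2\le C\,\Lambda^{1/2}\lambda^{-1}\min\{1,\Lambda/\lambda\},$$

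*where $C$ depends on $d,n,T,M,N,K$ but not on $\Lambda$, $\lambda$ or $t$.*

*Proof.* Put $\theta=\min\{1,\Lambda/\lambda\}$. By (7), $\|\phi_\lambda(r)\|_\infty\le C\theta^3$ for $r\le t^*$. By (6) and Lemma 6, $\|\nabla b(r)\|_1\le C\Lambda$.

We have $-\partial_r\phi_\lambda-\Delta\phi_\lambda=b\cdot\nabla\phi_\lambda+E_\lambda$, where $E_\lambda$ is the commutator of DiPerna and Lions [9]:

$$E_\lambda(x)=\int\nabla\zeta_\lambda(z)\cdot\big(b(x-z)-b(x)\big)\phi(x-z)\,dz-\zeta_\lambda*(\phi\operatorname{div}b)(x).$$

Since $\|b(\cdot-z)-b\|_1\le|z|\,\|\nabla b\|_1$, we get

$$\|E_\lambda\|_1\le C\|\nabla b\|_1\|\phi\|_\infty\le C\Lambda.$$

Multiply the equation by $2\phi_\lambda$ and integrate. For $r\le t^*$,

$$-\frac d{dr}\|\phi_\lambda\|_2^2+\frac{\lambda^2}2\|\phi_\lambda\|_2^2\le\|\operatorname{div}b\|_1\|\phi_\lambda\|_\infty^2+2\|E_\lambda\|_1\|\phi_\lambda\|_\infty\le C\Lambda\theta^2.$$

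Hence

$$\|\phi_\lambda(0)\|_2^2\le e^{-\lambda^2t^*/2}\|\phi_\lambda(t^*)\|_2^2+C\Lambda\lambda^{-2}\theta^2.$$

It remains to bound the first term. If $t>T/2$, then $t^*=T/4$, and that term is at most $C\lambda^{-4}\le C\Lambda\lambda^{-2}\theta^2$.

If $t\le T/2$, then $\phi(t^*)$ is a component of $F(v(t))$. Its gradient is bounded in $L^1$ by Lemma 6. Therefore

$$\|\phi_\lambda(t^*)\|_2^2\le\|\phi_\lambda(t^*)\|_1\|\phi_\lambda(t^*)\|_\infty\le C\lambda^{-1}\theta^3\le C\Lambda\lambda^{-2}\theta^2.\qquad∎$$

## 3. Proof of Theorem 1

We verify the hypothesis of Lemma 5 in each case. By continuity, it suffices to bound $\tilde A(t)$ for $t<T$. Lemma 4 is used with $\ell=3$.

**(a)** Let $\rho$ be the total variation of $m_0$. Take $\mathcal M=\{\|\mu\|_1\le\rho\}$ and $M=\sup_{\mathcal M}\|\nabla G\|_\infty$. By (4), $\|m(t)\|_1\le\rho$ for $t>0$. By (3), $|\tilde A|\le\rho\sup_{|p|\le M}|F(p)|$. Any larger $R$ works.

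**(b)** Take $\mathcal M=L^1$. By (3), $M$ and $N$ in Lemma 4 can be fixed independently of the input. By (L), we can take $\Lambda=C(1+R)$.

Let $\phi=P_{0,t}F(v(t))$ and $\tau=\Lambda^{-2}$. Insert the identity

$$\phi=e^{\tau\Delta}\phi-\int_0^\tau e^{r\Delta}\Delta\phi\,dr$$

into $\tilde A(t)=\langle m_0,\phi\rangle$. By (7),

$$|\tilde A(t)|\le CN\omega(\Lambda),\qquad\omega(\Lambda):=\|e^{\Lambda^{-2}\Delta}m_0\|_1+\Lambda^2\int_0^{\Lambda^{-2}}\|e^{r\Delta}m_0\|_1\,dr.\tag{10}$$

The hypothesis on $m_0$ gives $\omega(\Lambda)=o(\Lambda)$. So $\|\tilde A\|_\infty\le R$ when $R$ is large.

**(c)** On the torus, a bound on $D^2G$ also bounds $\nabla G$. Choose $\mathcal M,M,N,\Lambda$ and $\phi$ as in (b). Put

$$\varepsilon_\lambda=\lambda^{-3/2}\|e^{\lambda^{-2}\Delta}m_0\|_2,$$

so that $\varepsilon_\lambda\to0$. The Fourier support of $\phi_\lambda$ gives $|\langle m_0,\phi_\lambda\rangle|\le e^4\varepsilon_\lambda\lambda^{3/2}\|\phi_\lambda\|_2$. By Lemma 7,

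$$|\tilde A(t)|\le C+C\Lambda\sum_\lambda\varepsilon_\lambda\min\Big\{\frac\lambda\Lambda,\frac\Lambda\lambda\Big\}^{1/2}.$$

The weights in this dyadic sum have bounded total, and each tends to zero as $\Lambda\to\infty$. The right side is therefore $o(\Lambda)$, and a large $R$ works.

**(d)** For $\rho\ge2$, take $\mathcal M=\{\mu\in L^1:\|\mu\|_*\le\rho\}$. By (L), the polynomials $H_p$ and $B$ are affine in $A$. So there is an exponent $a\ge0$ such that, for $R\ge1$, Lemma 4 applies with $M,N\le C\rho^a$ and $\Lambda=C\rho^aR$.

Since $d=1$ and $m_0\in PM$, Parseval's identity gives

$$\|e^{t\Delta}m_0\|_1\le C\|e^{t\Delta}m_0\|_2\le Ct^{-1/4}\qquad(t\le1).$$

Thus (10) yields $|\tilde A|\le C\rho^{3a/2}R^{1/2}$. Choose $R=\rho^{3a+1}$. Then $|\tilde A|\le R$ for large $\rho$.

It remains to show that $m(T)\in\mathcal M$. Let $\|\psi\|_\infty+\|\psi'\|_1\le1$, let $T/2\le t<T$, and put $\phi=P_{0,t}\psi$. The derivative $w=\partial_xP_{r,t}\psi$ solves $-w_r-w_{xx}=(bw)_x$, so $\|\phi'\|_1\le1$. Lemma 4 gives $\|\phi''\|_\infty\le C\Lambda^2$. Therefore

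$$|\langle m(t),\psi\rangle|\le C\sum_k|\hat\phi(k)|\le C+C\sum_{k\ge1}\min\Big\{\frac1k,\frac{\Lambda^2}{k^2}\Big\}\le C\log(2\Lambda)\le C\log\rho.$$

Letting $t\to T$ gives $\|m(T)\|_*\le C\log\rho\le\rho$ for large $\rho$. ∎

## 4. Proof of Theorem 2

### 4.1 Part (i)

**Step 1: a curved shock.** Write $z=(z_1,z')\in\mathbb R^d$ and $\chi(z')=\sum_{j\ge2}\cos z_j$. Define

$$U(z)=-\cos z_1+\varepsilon\chi(z')\sin z_1,\qquad\Phi_x(z)=U(z)-|x-z|^2/\pi.$$

For $\varepsilon=0$ and $x=0$, the critical points of $\Phi_x$ satisfy $z'=0$ and $\sin z_1=2z_1/\pi$. So the global maximizers are exactly $(\pm\pi/2,0)$, and the Hessian at each is $-(2/\pi)I$.

For $(x,\varepsilon)$ near $(0,0)$, these points continue to nondegenerate local maximizers $z_\pm(x,\varepsilon)$, depending smoothly on $(x,\varepsilon)$. Every global maximizer is one of them. Put

$$D(x,\varepsilon)=\Phi_x(z_+)-\Phi_x(z_-).$$

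At $\varepsilon=0$ and $x_1=0$ we have $z_\pm=(\pm\pi/2,x')$, and hence

$$D=0,\qquad\partial_{x_1}D=2,\qquad\partial_\varepsilon D=2\chi(x').$$

Near the origin, $\{D=0\}$ is therefore a smooth graph

$$x_1=\Gamma(x',\varepsilon)=-\varepsilon\chi(x')+O(\varepsilon^2),$$

with the error measured in $C^2$. In particular, $D^2_{x'}\Gamma(0,\varepsilon)=\varepsilon I+O(\varepsilon^2)$.

Fix a small $\varepsilon>0$. Let $\nu$ be a probability measure with smooth density on this graph, supported in a small compact piece $\Sigma$ where the Gauss curvature does not vanish. If $d=1$, take $\nu=\delta_0$ and $\Sigma=\{0\}$.

A smooth compactly supported density on a hypersurface with nonzero Gauss curvature has Fourier transform $O(|\xi|^{-(d-1)/2})$ [10, Chapter VIII, §3]. Regarding $\nu$ as a measure on $\mathbb T^d$, we obtain

$$\hat\nu(k)=O(|k|^{-(d-1)/2}).\tag{11}$$

**Step 2: the Hamiltonian.** Let $\eta:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Take $n=1$ and

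$$\kappa(t,A)=A\,\eta(1-A)\,\eta(A^2t-\pi A/4),\qquad H=\kappa|p|^2,\qquad B=2\kappa p.$$

Then $\kappa$ is smooth and $0\le\kappa\le|A|$. Let $G$ be the trigonometric polynomial with $e^{T\Delta}G=U$.

For a *constant* $A\in\mathbb R$, let $u^A$ be the frozen solution. We claim that there are $c_1,C_1>0$ with

$$\int\partial_1^2u^A(0,x)\,d\nu(x)\ge c_1A-C_1\qquad\text{for all }A\in\mathbb R.\tag{12}$$

By Lemma 6, $\partial_1^2u^A$ is bounded below independently of $A$. So it suffices to prove (12) for large positive $A$.

Put $t_0=\pi/(4A)$. Then $\kappa=A$ on $[0,t_0]$, and $\kappa=0$ for $t\ge t_0+A^{-2}$. By (3) and Duhamel's formula,

$$u^A(t_0)=e^{(T-t_0)\Delta}G+O(1/A)=U+O(1/A)\quad\text{in }L^\infty.\tag{13}$$

On $[0,t_0]$, the Cole–Hopf transform $e^{Au^A}$ solves the backward heat equation. Thus

$$e^{Au^A(0,x)}=(4\pi t_0)^{-d/2}\int_{\mathbb R^d}\exp\Big(A\big[u^A(t_0,z)-|x-z|^2/\pi\big]\Big)\,dz.$$

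Taking logarithms and differentiating twice gives

$$\partial_1^2u^A(0,x)=-\frac2\pi+\frac{4A}{\pi^2}\operatorname{Var}(z_1).\tag{14}$$

The variance is taken under the probability density proportional to the integrand. By (13), that integrand is comparable to $e^{A\Phi_x(z)}$, with constants independent of $A$, $x$ and $z$.

For $x\in\Sigma$, both $z_+$ and $z_-$ are nondegenerate global maximizers, and there are no others. Uniformly in $x\in\Sigma$ and $z\in\mathbb R^d$,

$$c\min_\pm|z-z_\pm|^2\le\max\Phi_x-\Phi_x(z)\le C\min_\pm|z-z_\pm|^2.$$

It follows that each of the balls of radius $A^{-1/2}$ about $z_\pm$ has probability bounded below by a positive constant. The first coordinates of their centres are close to $\pm\pi/2$. So $\operatorname{Var}(z_1)\ge c>0$ for large $A$, and (14) proves (12).

**Step 3: nonexistence.** Set

$$m_0=(2\pi)^{-d}-c_1^{-1}\partial_1\nu,\qquad F(p)=1+C_1/c_1+p_1.$$

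Then $m_0$ has mass one, and $\|e^{t\Delta}m_0\|_1=O(t^{-1/2})$ because $\nu$ is a finite measure. By (11), $\hat m_0(k)=O(|k|^{(3-d)/2})$. Parseval's identity then gives $\|e^{t\Delta}m_0\|_2=O(t^{-3/4})$.

Suppose (1) has a solution. Since $B=H_p$ and $F$ is affine, (3) gives

$$A'(t)=\langle m,(\partial_t+\Delta+H_p\cdot\nabla)\partial_1u\rangle=0.$$

So $A$ is constant and $u=u^A$. Evaluating at $t=0$ and using (12),

$$A=1+\frac{C_1}{c_1}+\frac1{c_1}\int\partial_1^2u^A(0,x)\,d\nu(x)\ge1+A.$$

This is a contradiction. ∎

### 4.2 Part (ii)

Take $d=1$, $H=\frac12Ap^2$, $B=0$ and $F(p)=p$. For smooth periodic $\phi$, define

$$\langle m_0,\phi\rangle=\frac1{2\pi}\int_{\mathbb T}\phi+L\int_0^\infty\frac{2x\phi'(0)-\phi(x)+\phi(-x)}{x^{1+s}}\,dx.$$

Let $G$ be a periodic primitive of $\tanh(2T^{-s/2}\sin x)$. We will choose $L>0$ depending only on $s$, and then $T\le1/4$ small.

By scaling, $|\hat m_0(k)|=C_sL|k|^s$ for $k\ne0$. This gives the stated $L^2$ bound. If $\phi=e^{t\Delta}\psi$ with $\|\psi\|_\infty\le1$, the numerator above is bounded in absolute value by $C\min\{x^3t^{-3/2},xt^{-1/2}\}$. So the second term is at most $C_sLt^{-s/2}$ in absolute value. This gives the $L^1$ bound.

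Suppose there is a solution. Then $m(t)=e^{t\Delta}m_0$ and

$$-v_t=v_{xx}+A(t)vv_x.$$

By uniqueness for the frozen problem, $v$ is odd. By the maximum principle, $0\le v\le1$ on $[0,\pi]$.

Moreover, $v(t)$ is concave on $[0,\pi]$. Indeed, this holds at $t=T$, and $w=v_{xx}$ vanishes at $0$ and $\pi$ and solves $-w_t=w_{xx}+Avw_x+3Av_xw$.

The function $\phi=e^{t\Delta}v(t)$ has the same three properties. In particular, $\phi(x)\le x\phi'(0)$ for all $x\ge0$. Therefore

$$0\le A(t)=2L\int_0^\infty\frac{x\phi'(0)-\phi(x)}{x^{1+s}}\,dx\le C_sLt^{-s/2}.\tag{15}$$

Define the barrier

$$\underline v(t,x)=\delta(t)\tanh\xi,\qquad\xi=xt^{-s/2},\qquad\delta(t)=\tfrac14\exp\Big(\frac{t^{s-1}}{s-1}\Big).$$

*Claim 1. For a suitable $L$, if $v(t)\ge\underline v(t)$ on $[0,1]$, then $A(t)\ge13t^{-s/2}$.*

The hypothesis gives $v(t)\ge\frac14\tanh1$ on $[\sqrt t,2\sqrt t]$. Comparison with the Dirichlet heat flow on $[0,3\sqrt t]$, and scaling, give $\phi(\sqrt t)\ge c$ for an absolute constant $c>0$. By concavity, $\phi'(0)\ge ct^{-1/2}$.

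The numerator in (15) is nonnegative, and it is at least $1$ for $x\ge2\sqrt t/c$. So $A(t)\ge c_sLt^{-s/2}$. Fix $L=13/c_s$.

*Claim 2. For small $T$, if $t_1>0$ and $A(t)\ge12t^{-s/2}$ on $[t_1,T]$, then $v\ge\underline v$ on $[t_1,T]\times[0,1]$.*

A direct calculation gives

$$\underline v_t+\underline v_{xx}+A\underline v\,\underline v_x=\frac{\delta\tanh\xi}{\cosh^2\xi}\Big[t^{s-2}\cosh^2\xi+t^{-s}(A\delta t^{s/2}-2)-\frac s{2t}\frac\xi{\tanh\xi}\Big].$$

Since $A\delta t^{s/2}\ge3$, the first two terms in the bracket add up to at least $2t^{-1}\cosh\xi$, by the arithmetic–geometric mean inequality. Also $\xi/\tanh\xi\le\cosh\xi$. So $\underline v$ is a subsolution.

We check the boundary values. Take $T$ small enough that $\delta\le1/2$. At $t=T$ we have $v\ge\underline v$, because $2\sin x\ge x$ on $[0,1]$. At $x=0$ both functions vanish.

For $x=1$, note that

$$\tanh(1)\Big(e^{t-T}\sin x-\int_t^TA\Big)$$

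is a subsolution of the linear equation $-w_t=w_{xx}+Avw_x$ on $[0,\pi]$. It lies below $v$ at $t=T$ and at $x=0,\pi$, and hence everywhere on $[0,\pi]$. By (15), $\int_0^TA\le C_sLT^{1-s/2}$. Since $\tanh(1)\sin1>1/2$, we get $v(t,1)\ge1/2\ge\underline v(t,1)$ for small $T$. The comparison principle proves Claim 2.

Claim 1 applies at $t=T$. The two claims and the continuity of $A$ then give $A(t)\ge13t^{-s/2}$ on all of $(0,T]$. This contradicts the boundedness of $A$. ∎

### 4.3 Part (iii)

The mechanism here is strong aggregation; compare [11]. Take $G(\mu)=L\|\mu\|_2^4\cos x$. For $\alpha>0$ the space $PM^{\alpha T}$ embeds in $L^2$, so $(W_\alpha)$ holds.

A solution would have $u(T)=\theta\cos x$ with $\theta=L\|m(T)\|_2^4\ge0$. The function $e^u$ solves the backward heat equation, and $me^{-u}$ solves the forward one. So $m(T)$ is the probability density proportional to $e^{\theta\cos x}\,e^{T\Delta}\delta_0$.

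The heat kernel at time $T$ is bounded above and below by positive constants. Also, $\int_{\mathbb T}e^{\theta\cos x}dx$ is comparable to $e^\theta(1+\theta)^{-1/2}$. Hence $\|m(T)\|_2^4\ge c_T(1+\theta)$. For $L\ge1/c_T$ this gives $\theta\ge1+\theta$, a contradiction. ∎

## 5. Solutions in Wiener-type spaces

### 5.1 Proof of Theorem 3

We use the contraction framework of [1], which goes back to Duchon and Robert [12].

**Linear estimates.** The space $X$ is a Banach algebra. Since $|\gamma|\le\beta$, we have $\gamma|k|\le\gamma|j|+\beta|k-j|$. Hence

$$\|fm\|_Y\le\|f\|_X\|m\|_Y,\qquad\sup_t|\langle m(t),f(t)\rangle|\le C\|f\|_X\|m\|_Y.\tag{16}$$

Both weights are Lipschitz in $t$ with constant $L=\alpha+\sigma/T$. Moreover,

$$\sup_k\sup_{0\le r\le T}e^{r(L|k|-|k|^2)}<\infty,\qquad\sup_k|k|\int_0^Te^{r(L|k|-|k|^2)}\,dr<\infty.$$

The first bound shows that the heat flow of $m_0$ lies in $Y$. It also shows that $\|e^{(T-t)\Delta}\nabla f\|_X\le C\|f\|_{1,\alpha T}$. The second shows that the backward and forward Duhamel operators, each with one spatial derivative, are bounded on $X$ and $Y$ respectively.

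These bounds are unchanged if a constant real drift is added to $\Delta$, since it contributes only Fourier multipliers of modulus one.

**(a)** Put

$$\bar A=F(0)\langle m_0,1\rangle,\qquad b_1=H_p(0,\bar A),\qquad b_2=B(0,\bar A).$$

Mass is conserved and $v$ is a gradient. So the system can be written as

$$-\partial_tv-\Delta v-b_1\cdot\nabla v=\nabla Q_1,\qquad\partial_tm-\Delta m+b_2\cdot\nabla m=-\operatorname{div}Q_2,$$

where

$$A=\bar A+\langle m,F(v)-F(0)\rangle,\quad Q_1=H(v,A)-H(0,A)-b_1\cdot v,\quad Q_2=m\,(B(v,A)-b_2).$$

After expansion, every term of $Q_1$ contains at least two factors of $v$. Every term of $Q_2$ contains at least one.

Given $(v,m)$, let $(\tilde v,\tilde m)$ solve the two linear equations with these right sides, with $\tilde v(T)=\nabla G(m(T))$ and $\tilde m(0)=m_0$. Then $\tilde v$ is a gradient and $\tilde m$ has the mass of $m_0$. So the fixed points of this map are exactly the mild solutions.

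Let $\bar m$ solve the forward equation with datum $m_0$ and zero right side. Consider the set

$$\|v\|_X\le r,\qquad\|m-\bar m\|_Y\le1,$$

where $r\le1$, and assume $c_G+\tilde c_G\le r^2$. By (16),

$$\|\tilde v\|_X\le Cr^2,\qquad\|\tilde m-\bar m\|_Y\le Cr.$$

Writing $\delta$ for the difference between two inputs or two outputs, we also have

$$\|\delta\tilde v\|_X\le C\big(r\|\delta v\|_X+r^2\|\delta m\|_Y\big),\qquad\|\delta\tilde m\|_Y\le C\big(\|\delta v\|_X+r\|\delta m\|_Y\big).$$

For small $r$ the set is invariant. In the norm $\|v\|_X+\sqrt r\,\|m\|_Y$, the map has Lipschitz constant at most $C\sqrt r<1$.

**(b)** Use the same map with $b_1=b_2=0$, $A=\langle m,F(v)\rangle$, $Q_1=H(v,A)$ and $Q_2=mB(v,A)$. Choose $r$ so large that

$$\|e^{(T-t)\Delta}\nabla G(m(T))\|_X\le r-1\quad\text{whenever}\quad\|m-\bar m\|_Y\le1.$$

Suppose the coefficients of $H$ and $B$ are at most $\varepsilon$ in absolute value. On the set above, $Q_1$ and $Q_2$ then have size and Lipschitz constants $O(\varepsilon)$. So the set is invariant for small $\varepsilon$, and

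$$\|\delta\tilde v\|_X\le C\big(\varepsilon\|\delta v\|_X+\|\delta m\|_Y\big),\qquad\|\delta\tilde m\|_Y\le C\varepsilon\big(\|\delta v\|_X+\|\delta m\|_Y\big).$$

For small $\varepsilon$, the map is a contraction in the norm $\sqrt\varepsilon\,\|v\|_X+\|m\|_Y$. ∎

### 5.2 Comparison with the setting of [1]

**Proposition 8.** *Let $H$ and $B$ be polynomials, let $m_0\in PM$, and let $G$ satisfy $(W_0)$. Every solution of* (1) *has $(v,m)\in(\mathcal B_0)^d\times\mathcal{PM}^0$.*

*Proof.* Regard the continuous function $A$ as given. On a time interval of length $\tau$, the Duhamel operators with one derivative have norm at most

$$C\sup_{k\ne0}\frac{1-e^{-\tau|k|^2}}{|k|}\le C\sqrt\tau$$

on both $\mathcal B_0$ and $\mathcal{PM}^0$.

For small $\tau$, contraction solves the equation for $v$ in $(\mathcal B_0)^d$ on $[T-\tau,T]$. This solution equals $v$, by uniqueness of bounded mild solutions. On $[0,T-\tau]$, all spatial derivatives of $v$ are bounded. Hence $v\in(\mathcal B_0)^d$ on $[0,T]$, and therefore $b\in(\mathcal B_0)^d$.

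The linear equation for $m$ can now be solved in $\mathcal{PM}^0$ by contraction on finitely many intervals of equal length. By (4), that solution is $m$. ∎

**Remark 9.** Assumption 1 of [1] requires each $h\in\{f_1,f_2,g_1,g_2\}$ to be locally Lipschitz and to satisfy $\|h(v)\|_{\mathcal B_\beta}\le c\|v\|_{\mathcal B_\beta}^{p_h}$, including for $\beta>0$. For a pointwise function $h$, this forces $h$ to be a polynomial.

To see this, take $v=p+q\cos(Nx_1)$ with $p,q\in\mathbb R^d$. The $j$-th Fourier coefficient of $\theta\mapsto h(p+q\cos\theta)$ is then $O(e^{\beta N(p_h-|j|)})$ as $N\to\infty$. So it vanishes for $|j|>p_h$. Thus $h$ is a polynomial of degree at most $p_h$ on every segment, and hence on $\mathbb R^d$.
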